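# The logarithmic Bogomolov–Tian–Todorov theorem via Euler fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Proper log Calabi–Yau spaces with toroidal log singularities have unobstructed deformations. Felten proved this, following Chan, Leung, and Ma, by means of curved Batalin–Vilkovisky calculi and complex analysis. We give a short algebraic proof over any field of characteristic 0. Over a graded base, the obstruction is a boundary in a twisted Čech–de Rham complex. The Euler derivation of the base acts on this complex, and comparing its eigenvalues shows that the obstruction vanishes. We also obtain a short proof of Felten's two abstract unobstructedness theorems.

## 1. Introduction

### 1.1 The logarithmic Bogomolov–Tian–Todorov theorem

Smoothing a degenerate Calabi–Yau scheme by logarithmic methods requires lifting a log morphism along every thickening of its base. We study this problem in the following situation, whose terms are recalled in Section 2.1.

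**Situation 1.1.** The field $k$ has characteristic $0$, the monoid $Q$ is sharp and toric, and $S_0=\operatorname{Spec}(Q\to k)$. We are given a proper log toroidal family $X_0\to S_0$ of relative dimension $d$, a generator $\omega_0$ of its log canonical sheaf $W_0^d\cong\mathcal O_{X_0}$, and a system of deformations $\mathcal D$ with log toroidal members.

**Theorem 1.2** (Felten [Fel25]). *In Situation 1.1, the functor $\mathrm{LD}^{\mathcal D}_{X_0/S_0}\colon\mathbf{Art}_Q\to\mathbf{Set}$ is unobstructed. This includes the log smooth deformation functor of every proper, saturated, log smooth log Calabi–Yau space.*

Like the original proof, ours takes from the literature one theorem of Hodge theory. It concerns the central fiber only.

**Theorem 1.3** ([FFR21, Thm. 1.9]). *For a proper log toroidal family $X_0\to S_0$ in characteristic $0$, the spectral sequence $H^q(X_0,W_0^p)\Rightarrow\mathbb H^{p+q}(X_0,W_0^\bullet)$ degenerates at $E_1$.*

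### 1.2 What is new?

The proof in [Fel25] replaces deformations by Gerstenhaber calculi, glues their Thom–Whitney resolutions, and solves a quantum Maurer–Cartan equation. It also needs a surjectivity statement in de Rham cohomology. This is proved by reduction to $Q=\mathbb N$ and analytification of quasi-coherent sheaves and differential operators. We use none of these steps. Our argument is as follows.

1. It suffices to construct one formal family over a *graded* ring, degree by degree (Section 2).
2. In degree $n$, the local liftings need not glue. Contraction with the obstruction cocycle nevertheless corrects their Čech–de Rham operator to a differential (Section 4).
3. The Euler derivation acts on the resulting complex. On cohomology, its eigenvalue is $n$ for the new part and less than $n$ for the old part, so the connecting map vanishes. The local models enter through one short lemma (Sections 3 and 4).
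4. The connecting map sends the volume form to a class with leading term the obstruction. Theorem 1.3 then finishes the proof (Section 5).

Section 6 applies the last step to curved Batalin–Vilkovisky algebras. It is not needed for Theorem 1.2.

### 1.3 Related works

**Logarithmic unobstructedness.** In 2019, Chan, Leung, and Ma introduced in [CLM23] the correction of the de Rham differential by contraction with the curvature. Our differential is a Čech version of theirs, in the manner of the twisted complexes of [TT76]. Felten and Petracci reduced the log smooth case to a single tower of extensions in [FP22], using a different tower from ours. We know of no proof of Theorem 1.2 besides that of [Fel25], which is also the one quoted in 2026 in [FZ26]. Our comparisons refer to the arXiv version of [Fel25].

**Obstructions and de Rham cohomology.** Step 4 is a form of Kodaira's principle that obstructions annihilate cohomology; see Iacono–Manetti [IM10]. For smooth varieties in characteristic $p$, crystalline versions are due to Brantner–Taelman [BT24] and Zou [Zou26]. Zou uses the volume form and the strictness of the Hodge filtration much as we do.

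**The Gauss–Manin connection.** The operator in step 3 adapts the construction of Katz and Oda [KO68]. Lemma 3.2 is modeled on Katz's algebraic treatment of exponents in the normal crossing case [Katz71]. For existing families, it is known that nilpotent residues force freeness of cohomology; see [IS07, §6] and [Che21, Thm. 3.5]. Here we apply this mechanism before the family exists.

### 1.4 Notations and conventions

The category $\mathbf{Art}_Q$ consists of the Artinian local $k[[Q]]$-algebras $B$ with residue field $k$, and $S_B=\operatorname{Spec}(Q\to B)$. By a *small extension* we mean a surjection whose kernel is killed by the maximal ideal. A functor is *unobstructed* if it preserves surjections. The de Rham differential is $\partial$, a subscript $0$ refers to the central fiber, and unadorned tensor products are over $k$.

## 2. Systems of deformations

### 2.1 Definitions

A *generically log smooth family* $X\to S_B$ is a flat separated morphism of finite type with reduced Cohen–Macaulay fiber of dimension $d$. It comes with a saturated log smooth structure on an open subset $j\colon U\to X$ whose complement has codimension at least $2$. Put
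$$W^\bullet=j_*\Omega^\bullet_{U/S_B},\qquad \Theta=j_*\big((\Omega^1_{U/S_B})^\vee\big).$$
These sheaves are coherent, and $j_*\mathcal O_U=\mathcal O_X$. Removing a further subset of codimension $2$ from $U$ does not change them [FFR21, §2]. They commute with étale pull-back.

Let $Q\subset P$ be a saturated injection of sharp toric monoids. Give $\operatorname{Spec}k[P]$ the divisorial log structure of a union of toric divisors, including all those whose facet does not contain $Q$. Its base change
$$\operatorname{Spec}\big(k[P]\otimes_{k[Q]}B\big)\longrightarrow S_B$$
is a *local model*. A *toric chart* on a family is an étale $S_B$-map to a local model which is a strict log morphism over $S_B$ outside codimension $2$. The family is *log toroidal*, with respect to the chart $Q\to B$, if it has toric charts étale locally. Saturated log smooth families are log toroidal by [Ogu18, IV, Thm. 3.3.1].

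A *system of deformations* $\mathcal D$ provides the following.

- A finite open cover $\{V_\alpha\}$ of $X_0$ such that $\Theta_0$ has no higher cohomology on finite intersections of its members.
- Deformations $V_{\alpha;B}\to S_B$ of $V_\alpha$, compatible with base change in $B$ and isomorphic on overlaps. Their sheaves $W^p$ are flat over $B$ and commute with base change.

A deformation of $X_0$ has *type* $\mathcal D$ if it is isomorphic to $V_{\alpha;B}$ over each $V_\alpha$. The functor $\mathrm{LD}^{\mathcal D}_{X_0/S_0}$ classifies these up to isomorphism. From now on, all deformations and liftings have type $\mathcal D$.

### 2.2 Liftings

Let $B'\to B$ be a small extension with kernel $J$, and let $X$ be a deformation over $B$. The automorphism sheaf of a lifting is $J\otimes\Theta_0$, by [Kato89, 3.14] and direct image from $U_0$. We write $1+\theta$ for the automorphism given by $\theta$.

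Over a finite intersection $V\subset V_\alpha$ of members of the cover, every automorphism of the deformation $V_{\alpha;B}$ lifts to $V_{\alpha;B'}$. Indeed, such automorphisms are the exponentials of the sections of $\Theta$ which vanish on the central fiber ([Fel22, §2], applied on $U$). Flatness makes $W^d$ a line bundle, so $\Theta\cong\mathcal Hom(W^d,W^{d-1})$ is flat and commutes with base change. Its sections over $V$ therefore lift, since $H^1(V,\Theta_0)=0$.

Consequently the $V_{\alpha;B'}$ are isomorphic on overlaps *as liftings of $X$*, and the usual Čech theory applies.

- Choose such isomorphisms $g_{\alpha\beta}$, acting on sheaves from index $\beta$ to index $\alpha$. Then
$$g_{\alpha\beta}g_{\beta\gamma}=(1+o_{\alpha\beta\gamma})\,g_{\alpha\gamma}\tag{2.1}$$
defines a cocycle $o$. The deformation $X$ lifts if and only if $[o]\in J\otimes H^2(X_0,\Theta_0)$ is zero.
- If liftings exist, their isomorphism classes form a torsor under $J\otimes H^1(X_0,\Theta_0)$. The difference $X''-X'$ of two liftings commutes with base change along morphisms of small extensions.

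### 2.3 Reduction to a graded base

Choose a basis $\kappa_1,\dots,\kappa_r$ of $H^1(X_0,\Theta_0)$. As $Q$ is sharp, there is a homomorphism $w\colon Q\to\mathbb N$ with $w(q)\ge2$ for $q\neq0$. Set
$$T=k[Q][s_1,\dots,s_r],\qquad \deg z^q=w(q),\quad\deg s_i=1,\qquad R_n=T/T_{>n}.$$
Thus $R_1=k[s_1,\dots,s_r]/(s_1,\dots,s_r)^2$, with $z^q\mapsto0$ for $q\ne0$. Let $X_1$ be the lifting of $X_0$ to $R_1$ which differs from the constant one by $\sum s_i\otimes\kappa_i$.

**Lemma 2.1.** *If $X_1$ lifts successively to deformations $X_n$ over all $R_n$, then $\mathrm{LD}^{\mathcal D}_{X_0/S_0}$ is unobstructed.*

*Proof.* A $k[Q]$-algebra map $u\colon T\to B$ with $u(s_i)\in\mathfrak m_B$ factors through some $R_n$ and so defines a deformation $X_u$. Such maps lift along surjections. It therefore suffices to show that every deformation is isomorphic to some $X_u$.

We use induction over small extensions $B'\to B$ with kernel $J$. Given $X'$ over $B'$, we may assume that $X'$ and $X_u$ lift the same deformation over $B$, for some $u\colon T\to B'$. Write $X'-X_u=\sum c_i\otimes\kappa_i$, and define $v\colon T\to B'$ by $v(s_i)=u(s_i)+c_i$.

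The first projection makes $B'\times_BB'$ a small extension of $B'$ with kernel $J$. Consider the difference $X_{(u,v)}-X_{(u,u)}$ over this ring. Base change along the second projection identifies it with $X_v-X_u$. Base change along
$$B'\times_BB'\to k\oplus J,\qquad(x,y)\mapsto(x\bmod\mathfrak m_{B'},\;y-x),$$
identifies it with $\sum c_i\otimes\kappa_i$, by the choice of $X_1$. Hence $X'\cong X_v$. ∎

## 3. Euler fields

Fix $n\ge1$, and put $R=R_n$ and $I=T_n\subset R$. Let $E\colon R\to R$ be the derivation which is multiplication by $j$ in degree $j$. Since $E(z^q)=w(q)z^q$, the pair $(E,w)$ is a log derivation of $S_R$.

Let $f\colon Y\to S_R$ be étale over a member of $\mathcal D$, with log smooth locus $U$. Adjoin a closed element $\eta$ of degree $1$ to the absolute log de Rham algebra, and set
$$\widetilde\Omega^\bullet=\Omega^\bullet_{U/k}[\eta]\Big/\big(\partial a-E(a)\eta,\ \operatorname{dlog}q-w(q)\eta\ :\ a\in R,\ q\in Q\big),\qquad\widetilde W^\bullet=j_*\widetilde\Omega^\bullet.$$
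The ideal is stable under $\partial$. By log smoothness, the sequence
$$0\to f^*\Omega^1_{S_R/k}\to\Omega^1_{U/k}\to\Omega^1_{U/S_R}\to0$$
is exact and locally split [Kato89, 3.12]. Its push-out along $(E,w)$ is
$$0\to\mathcal O_U\,\eta\to\widetilde\Omega^1\to\Omega^1_{U/S_R}\to0.$$
So $\widetilde\Omega^1$ is locally free, with exterior algebra $\widetilde\Omega^\bullet$. In particular, shrinking $U$ in codimension $2$ changes neither $\widetilde W^\bullet$ nor the linear forms on $\widetilde\Omega^1$.

A linear form $\xi$ on $\widetilde\Omega^1$ defines a contraction $\iota_\xi$ and a derivation $\mathcal L_\xi=\partial\iota_\xi+\iota_\xi\partial$ on $\widetilde W^\bullet$. The forms with $\xi(\eta)=0$ are the sections of $\Theta$.

**Definition 3.1.** An *Euler field* is a linear form $\xi$ with $\xi(\eta)=1$. Equivalently, it is a log derivation of $U$ over $k$ which extends $(E,w)$.

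An Euler field splits the last sequence. Hence, if $Y$ has one,
$$\Gamma(Y,W^\bullet)=\Gamma(Y,\widetilde W^\bullet)\big/\eta\wedge\Gamma(Y,\widetilde W^\bullet).\tag{3.1}$$
The operator $\mathcal L_\xi$ kills $\eta$ and restricts to $E$ on $R$. It therefore acts on the complexes $W^\bullet$ and $W_0^\bullet$. For two Euler fields $\xi,\xi'$, these actions are homotopic via $\iota_{\xi-\xi'}$.

**Lemma 3.2.** *Suppose $Y$ has a toric chart. Then $Y$ has an Euler field. For every Euler field $\xi$, the operator $\mathcal L_\xi$ is nilpotent on the cohomology of $\Gamma(Y_0,W_0^\bullet)$.*

*Proof.* Let $F$ be a face of $P$ with $F\cap Q=0$, for example $F=0$. Since $Q\subset P$ is saturated, $P$ is a free $Q$-set with basis $P\setminus((Q\setminus0)+P)$; see [FFR21, §3]. This basis contains $F$, so $F^{\rm gp}\cap Q^{\rm gp}=0$. We can thus extend $w$ to a homomorphism $w_F\colon P^{\rm gp}\to\mathbb Q$ which vanishes on $F$.

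The rule $z^p\mapsto w_F(p)z^p$ extends $E$ to a derivation of $k[P]\otimes_{k[Q]}R$, and hence to a derivation $E_F$ of $\mathcal O_Y$. A section of the divisorial log structure on $\operatorname{Spec}k[P]$ is locally a unit times a monomial. So the log structure of $U$ maps to the one associated with $P\to\mathcal O_U$, and
$$\xi_F(\partial a)=E_F(a),\qquad\xi_F\big(\operatorname{dlog}(u\cdot p)\big)=E_F(u)/u+w_F(p)\qquad(u\in\mathcal O^*,\ p\in P)$$
defines an Euler field.

Let $y$ be a generic point of the reduced scheme $Y_0$. Take for $F$ the set of those $p\in P$ with $z^p\ne0$ in the field $\mathcal O_{Y_0,y}$. This is a face with $F\cap Q=0$, and $w_F(p)z^p=0$ in that field for *every* $p\in P$. As the chart is étale, $E_F$ induces the zero derivation at $y$. Hence $\xi_F(\operatorname{dlog}m)$ is constant there for each section $m$ of the log structure. So $\mathcal L_{\xi_F}$ kills all functions and all forms $\operatorname{dlog}m$ at $y$, and it vanishes on the stalk $W^\bullet_{0,y}$.

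Compose the operators $\mathcal L_{\xi_F}$ over all faces with $F\cap Q=0$, in any order. The composite vanishes at every generic point. It is then zero on $W_0^\bullet$, because each $W^p_0$ is the direct image of a locally free sheaf on a reduced scheme. On cohomology, each factor equals $\mathcal L_\xi$. ∎

**Example 3.3.** For $xy=t$ or $xy=tz$, two Euler fields suffice. Up to the scalar $w(1)$, they are $t\partial_t+x\partial_x$ and $t\partial_t+y\partial_y$. The composite $(x\partial_x)(y\partial_y)$ is zero on $\{xy=0\}$.

**Lemma 3.4.** *For a section $\theta$ of $I\otimes\Theta_0$, the automorphism $1+\theta$ acts on $\widetilde W^\bullet$ as $1+\mathcal L_\theta$.*

*Proof.* The automorphism is $a\mapsto a+\theta(\partial a)$ on functions and $m\mapsto(1+\theta(\operatorname{dlog}m))\,m$ on the log structure. The ideal $I\widetilde\Omega^\bullet$ has square zero, and it is $\partial$-stable because $E(I)\subset I$. Hence $1+\mathcal L_\theta$ is multiplicative, and $\operatorname{dlog}(1+x)=\partial x$ for $x\in I\mathcal O_U$. The two maps thus agree on functions, on $\eta$, and on the forms $\operatorname{dlog}m$. These generate $\widetilde\Omega^\bullet$. ∎

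## 4. The twisted Čech complex

Let $\bar X$ be a deformation over $R/I=R_{n-1}$. Regard the $V_{\alpha;R}$ as its local liftings, and choose $g$ and $o$ as in (2.1).

### 4.1 The differential

Choose finitely many affine schemes $Y_i$, each étale over some $V_{\alpha(i);R}$ and having a toric chart, whose central fibers cover $X_0$. For any tuple $(i_0,\dots,i_q)$, the fiber product of these central fibers over $X_0$ is affine. It lifts uniquely to an affine scheme $Y_{i_0\dots i_q}$ étale over $Y_{i_0}$. By uniqueness of étale liftings, $g$ and $o$ pull back to isomorphisms $g_{ij}$ and a cocycle $o_{ijl}$ which again satisfy (2.1). Put
$$C^{p,q}=\prod_{i_0,\dots,i_q}\Gamma(Y_{i_0\dots i_q},W^p),\qquad K^m=\bigoplus_{p+q=m}C^{p,q},$$
and define $\widetilde C^{p,q}$ and $\widetilde K$ likewise from $\widetilde W^p$. Suppressing restriction maps, define $R$-linear operators of bidegrees $(0,1)$ and $(-1,2)$ by
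$$(\delta c)_{i_0\dots i_{q+1}}=g_{i_0i_1}c_{i_1\dots i_{q+1}}+\sum_{a=1}^{q+1}(-1)^ac_{i_0\dots\widehat{i_a}\dots i_{q+1}},$$
$$(hc)_{i_0\dots i_{q+2}}=\iota_{o_{i_0i_1i_2}}\,g_{i_0i_2}\,c_{i_2\dots i_{q+2}}.$$
Let $\varepsilon$ be multiplication by $(-1)^q$ in Čech degree $q$, and set
$$D=\delta+\varepsilon(\partial-h).$$

**Lemma 4.1.** *We have $D^2=0$ on $\widetilde K$ and on $K$.*

*Proof.* By (3.1), $K$ is a quotient of $\widetilde K$, so we compute on $\widetilde K$. Clearly $\delta\partial=\partial\delta$, and $h^2=0$ because $I^2=0$. In $\delta^2$, all terms cancel except
$$(\delta^2c)_{i_0\dots i_{q+2}}=(g_{i_0i_1}g_{i_1i_2}-g_{i_0i_2})\,c_{i_2\dots i_{q+2}}.$$
By (2.1) and Lemma 3.4, this says $\delta^2=\partial h+h\partial$.

For $\theta$ in $I\otimes\Theta_0$, the contraction $\iota_\theta$ commutes with the $g_{ij}$, and $\iota_\theta g_{ij}g_{jl}=\iota_\theta g_{il}$. Therefore
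$$(\delta hc-h\delta c)_{i_0\dots i_{q+3}}=\iota_\theta\,g_{i_0i_3}c_{i_3\dots i_{q+3}},\qquad\theta=o_{i_1i_2i_3}-o_{i_0i_2i_3}+o_{i_0i_1i_3}-o_{i_0i_1i_2}=0.$$
Finally, $\varepsilon$ anticommutes with $\delta$ and commutes with $\partial$ and $h$. Hence $D^2=\delta^2-(\partial h+h\partial)=0$. ∎

Thus $K$ is a complex of flat $R$-modules. The quotients $K/IK$ and $K_0=K\otimes_Rk$ are the ordinary Čech–de Rham complexes of $\bar X$ and $X_0$. An affine étale cover computes coherent cohomology. So the filtration $F^pK_0=\bigoplus_{a\ge p}C_0^{a,\bullet}$ yields the spectral sequence of Theorem 1.3, and $(o_{ijl})$ still represents the obstruction.

### 4.2 The action of the Euler derivation

**Lemma 4.2.** *There is a $k$-linear chain map $\nabla\colon K\to K$ with*
$$\nabla(ac)=E(a)c+a\nabla c\qquad(a\in R),\tag{4.1}$$
*whose reduction $\nabla_0$ is nilpotent on every $H^m(K_0)$.*

*Proof.* Choose an Euler field $\xi_i$ on each $Y_i$. On $\widetilde K$, let $e=\varepsilon\,\eta\wedge(-)$, and let $\iota$ act on the factor with index $(i_0,\dots,i_q)$ as $\varepsilon\,\iota_{\xi_{i_0}}$. The definitions give
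$$e\iota+\iota e=1,\qquad De+eD=0,\qquad D(ac)=aDc+E(a)\,ec.$$
Set $\nabla=D\iota+\iota D$. It commutes with $D$ because $D^2=0$. By the first two identities, it commutes with $e$. By the first and third, it satisfies (4.1). It thus descends to $\widetilde K/e\widetilde K$, which equals $K$ by (3.1).

Up to terms which raise the Čech degree, $\nabla$ acts on each factor as $\mathcal L_{\xi_{i_0}}$. Filtering by Čech degree gives a finite $\nabla_0$-stable filtration of $H^m(K_0)$. Its quotients are subquotients of the groups $H^{m-q}(C_0^{\bullet,q},\partial)$ for $0\le q\le m$, on which $\nabla_0$ is nilpotent by Lemma 3.2. ∎

**Proposition 4.3.** *The map $H^m(IK)\to H^m(K)$ is injective for all $m$.*

*Proof.* Filter $K$ by the subcomplexes $T_{\ge j}K$. By flatness, the $j$-th quotient is $T_j\otimes K_0$ for $0\le j\le n$. By (4.1), $\nabla$ acts on it as $j+\nabla_0$. On its cohomology, $\nabla-n$ is therefore nilpotent if $j=n$, and bijective if $j<n$, as $k$ has characteristic $0$.

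By the five lemma, $\nabla-n$ is bijective on $H^{m-1}(K/IK)$. It is nilpotent on $H^m(IK)$. The connecting map between these two groups commutes with $\nabla$, so it is zero. ∎

## 5. The proof of unobstructedness

We use degeneration in its familiar form as strictness.

**Lemma 5.1.** *Let $C^{\bullet,\bullet}$ be a double complex, bounded in the first index and filtered by it, with total differential $D$. Suppose that the differentials $d_r$, $r\geq1$, of its spectral sequence vanish on total degree $m$. Then every boundary in $F^pC^{m+1}$ lies in $D(F^pC^m)$.*

*Proof.* Let $Dx\in F^p$ with $x\in F^a$ and $a<p$. The component of $x$ in $C^{a,m-a}$ defines a class in $E_1$ which is killed by all $d_r$. This component is therefore the leading term of a cocycle in $F^a$. Subtracting that cocycle moves $x$ into $F^{a+1}$ without changing $Dx$. Repeat. ∎

**Proposition 5.2.** *In Situation 1.1, let $\bar X$ be a deformation over $R_{n-1}$, and let $\bar\omega\in H^0(\bar X,W^d)$ extend $\omega_0$. Then:*

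*(a) $\bar X$ lifts to $R_n$;*

*(b) $\bar\omega$ extends to every such lifting.*

*Proof.* Lift $\bar\omega$ on each affine $Y_i$ to obtain $\omega\in C^{d,0}$. Since $W^{d+1}=0$, we have
$$D\omega=\delta\omega-h\omega.$$
This is zero modulo $I$, so it is a cocycle of $IK=I\otimes K_0$, lying in $I\otimes F^{d-1}K_0$. It is a boundary in $K$, hence also in $I\otimes K_0$ by Proposition 4.3. Theorem 1.3 and Lemma 5.1 now give
$$\delta\omega-h\omega=D(\beta+\gamma),\qquad\beta\in I\otimes C_0^{d,0},\quad\gamma\in I\otimes C_0^{d-1,1}.$$
In bidegree $(d-1,2)$, this reads $-\iota_o\omega_0=\delta\gamma$. Contraction with $\omega_0$ is an isomorphism $\Theta_0\to W_0^{d-1}$, first on $U_0$ and then by direct image on $X_0$. Hence $[o]=0$, which proves (a).

For (b), take the gluing maps $g$ of the given lifting, so that $o=0$ and $h=0$. Now $D\omega=\delta\omega$ lies in $I\otimes F^dK_0$, and the same argument gives $\delta\omega=\delta\beta$ with $\beta\in I\otimes C_0^{d,0}$. The cocycle $\omega-\beta$ descends to a global section of $W^d$ extending $\bar\omega$. ∎

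*Proof of Theorem 1.2.* By (b) with $n=1$, the form $\omega_0$ extends to $X_1$. Alternating (a) and (b) lifts $X_1$ successively to all $R_n$. Now apply Lemma 2.1. ∎

## 6. The two abstract unobstructedness theorems

Let $\Lambda$ be a complete Noetherian local $k$-algebra with residue field $k$. A *curved Batalin–Vilkovisky algebra* over $\Lambda$ is a graded-commutative unital algebra $G$ with flat complete pieces $G^{p,q}$, for $-d\le p\le0$ and $q\ge0$. It carries the following $\Lambda$-linear data.

- A derivation $\bar\partial$ of bidegree $(0,1)$.
- A second-order operator $\Delta$ of bidegree $(1,0)$ with $\Delta^2=0$ and $\Delta1=0$. Its bracket is given by $(-1)^{|a|}[a,b]=\Delta(ab)-\Delta(a)b-(-1)^{|a|}a\Delta b$.
- Elements $\ell\in\mathfrak m_\Lambda G^{-1,2}$ and $y\in\mathfrak m_\Lambda G^{0,1}$ such that $N=\bar\partial+\Delta$ and $c=\ell+y$ satisfy $N^2=[c,-]$ and $Nc=0$.

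Since $c^2=0$ and $N(cx)+cNx=-[c,x]$, the operator $\check d=N+c$ is a differential.

For $B\in\mathbf{Art}_\Lambda$, write $G_B=G\otimes_\Lambda B$, and write $G_0=G\otimes_\Lambda k$. For $\phi\in\mathfrak m_BG_B^{-1,1}$ and $f\in\mathfrak m_BG_B^{0,0}$, set
$$\mu=\bar\partial\phi+\tfrac12[\phi,\phi]+\ell\in G_B^{-1,2},\qquad\nu=\bar\partial f+[\phi,f]+\Delta\phi+y\in G_B^{0,1}.$$
The functor $\mathrm{MC}$ consists of the $\phi$ with $\mu=0$. The functor $\mathrm{SMC}$ consists of the pairs $(\phi,f)$ with $\mu=\nu=0$.

**Theorem 6.1.** *Assume that:*

*(i) in the spectral sequence of $(G_0,\Delta,\bar\partial)$, filtered by the first index, all $d_r$ with $r\ge1$ vanish on total degree $0$;*

*(ii) the map $H^0(G_B,\check d)\to H^0(G_0,\check d)$ is surjective for every $B$.*

*Then $\mathrm{SMC}$ and $\mathrm{MC}$ are unobstructed, and $\mathrm{SMC}\to\mathrm{MC}$ is smooth.*

The quasi-perfect and semi-perfect algebras of [Fel25] satisfy (i) and (ii) by definition. So Theorem 6.1 contains both abstract unobstructedness theorems of that work, and the second no longer requires a Batalin–Vilkovisky calculus.

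*Proof.* Let $B'\to B$ be a small extension with kernel $J$. For every $B'$-module $M$ of finite length, the map
$$H^0(G_{B'})\otimes_{B'}M\to H^0(G_{B'}\otimes_{B'}M)$$
is surjective. For $M=k$ this is (ii). The general case follows by induction on the length, using flatness and the four lemma. Taking $M=B$ shows that $H^1(J\otimes G_0)\to H^1(G_{B'})$ is injective.

For $\varphi=\phi+f$, we have $\Delta e^\varphi=(\Delta\varphi+\frac12[\varphi,\varphi])e^\varphi$, and hence
$$\check d\,e^\varphi=(\mu+\nu)\,e^\varphi.$$
This is the standard exponential form of the Maurer–Cartan equation; compare [Ter08, CLM23].

Lift a point of $\mathrm{SMC}(B)$ arbitrarily to $\varphi$ over $B'$. Then $\check de^\varphi=\mu+\nu$ lies in $J\otimes F^{-1}G_0$. By the injectivity above and Lemma 5.1, it equals $\check d\chi$ for some $\chi\in J\otimes(G_0^{-1,1}\oplus G_0^{0,0})$. Since $e^{\varphi-\chi}=e^\varphi-\chi$, the element $\varphi-\chi$ is a solution over $B'$. Thus $\mathrm{SMC}$ is unobstructed.

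If the lift of $\phi$ already satisfies $\mu=0$, then $\check de^\varphi$ lies in $J\otimes F^0G_0$. We may then take $\chi\in J\otimes G_0^{0,0}$, which leaves $\phi$ unchanged. So $\mathrm{SMC}\to\mathrm{MC}$ is smooth, and in particular surjective over every $B$. Therefore $\mathrm{MC}$ is unobstructed as well. ∎

## References

- [BT24] L. Brantner, L. Taelman, *Deformations and lifts of Calabi–Yau varieties in characteristic p*, arXiv:2407.09256.
- [Che21] Q. Chen, *Limits of Hodge structures via holonomic D-modules*, arXiv:2103.03983.
- [CLM23] K. Chan, N. C. Leung, Z. N. Ma, *Geometry of the Maurer–Cartan equation near degenerate Calabi–Yau varieties*, J. Differential Geom. 125 (2023); arXiv:1902.11174.
- [Fel22] S. Felten, *Log smooth deformation theory via Gerstenhaber algebras*, Manuscripta Math. 167 (2022), 1–35.
- [Fel25] S. Felten, *Global logarithmic deformation theory*, Lecture Notes in Math. 2373, Springer, 2025; arXiv:2310.07949.
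- [FFR21] S. Felten, M. Filip, H. Ruddat, *Smoothing toroidal crossing spaces*, Forum Math. Pi 9 (2021), e7.
- [FP22] S. Felten, A. Petracci, *The logarithmic Bogomolov–Tian–Todorov theorem*, Bull. Lond. Math. Soc. 54 (2022); arXiv:2010.13656.
- [FZ26] S. Felten, M. Zach, *Log Hodge–de Rham degeneration beyond the toroidal case*, arXiv:2611.19580.
- [IM10] D. Iacono, M. Manetti, *An algebraic proof of Bogomolov–Tian–Todorov theorem*, in: Deformation Spaces, Vieweg+Teubner, 2010.
- [IS07] J. N. Iyer, C. T. Simpson, *A relation between the parabolic Chern characters of the de Rham bundles*, Math. Ann. 338 (2007); arXiv:math/0603677.
- [Kato89] K. Kato, *Logarithmic structures of Fontaine–Illusie*, in: Algebraic Analysis, Geometry, and Number Theory, Johns Hopkins Univ. Press, 1989.
- [Katz71] N. M. Katz, *The regularity theorem in algebraic geometry*, Actes du Congrès International des Mathématiciens (Nice, 1970), vol. 1, 1971.
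- [KO68] N. M. Katz, T. Oda, *On the differentiation of De Rham cohomology classes with respect to parameters*, J. Math. Kyoto Univ. 8 (1968), 199–213.
- [Ogu18] A. Ogus, *Lectures on Logarithmic Algebraic Geometry*, Cambridge Univ. Press, 2018.
- [Ter08] J. Terilla, *Smoothness theorem for differential BV algebras*, J. Topol. 1 (2008).
- [TT76] D. Toledo, Y. L. L. Tong, *A parametrix for $\bar\partial$ and Riemann–Roch in Čech theory*, Topology 15 (1976).
- [Zou26] H. Zou, *Bogomolov–Tian–Todorov theorems via crystalline periods of differential forms*, arXiv:2612.50199.
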